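\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\refl}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[EL-shellability by confluence]{EL-shellability below quasi-Coxeter elements\\ by confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cainelli, Paolini, and Zaccaria proved that an order of the reflections gives an EL-labeling of the interval below a quasi-Coxeter element as soon as it does so in rank two. They used a long case analysis for the infinite families and a computer for the exceptional types. We give a short proof for all finite Coxeter groups: the diamond lemma reduces the statement to rank three, where it follows by rotating the order. We also exhibit suitable orders in every type other than $H_4$, $E_7$, $E_8$, which gives EL-shellability in those types, and we prove that such orders can fail to exist in types $H_4$ and $E_8$. We do not replace two of their computations: the labelings for nine classes of type $H_4$, and the nonexistence of orders in type $E_7$.
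\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with reflection set $\refl$. An element $w\in W$ is \emph{quasi-Coxeter} if the factors of some shortest factorization of $w$ into reflections generate $W$. The interval $[1,w]$ in the absolute order generalizes the noncrossing partition lattice, which is the case of a Coxeter element. Each cover relation $x\lessdot y$ has the \emph{natural label} $x^{-1}y\in\refl$. A total order of $\refl$ is \emph{$w$-compatible} if $[1,u]$ has exactly one rising maximal chain for each $u\le w$ of rank two.

Cainelli, Paolini, and Zaccaria showed that $[1,w]$ is EL-shellable for irreducible $W$ outside types $E_7$ and $E_8$ \cite[Theorem~1.1]{CPZ}. The core of their work is the following criterion, which is the first assertion of \cite[Theorem~1.3]{CPZ} and had been conjectured by Williams for Coxeter elements. Our main purpose is to give a short proof of it in full generality.

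\begin{theorem}\label{thm:main}
Let $w$ be a quasi-Coxeter element of a finite Coxeter group, and let $\prec$ be a $w$-compatible order. Then the natural labeling of $[1,w]$ is an EL-labeling with respect to $\prec$.
\end{theorem}

The proof in \cite{CPZ} compares the last labels of two rising chains. It excludes their possible relative positions one at a time in types $A$, $B$, $D$, and it treats the exceptional types by computer. A reduction due to Thomas \cite[Remark~3.7]{CPZ} bounds the ranks that must be checked, but for exceptional Coxeter elements the bound is the full rank \cite[Remark~5.2]{CPZ}. Compatible orders were studied earlier, in arbitrary generated groups, by M\"uhle and Ripoll \cite{MR}. Uniform proofs are known for special families of orders attached to Coxeter elements \cite{ABW,DW}.

Our proof has two steps. In rank three, the number of rising chains does not change when the order is rotated. We may therefore choose which reflection comes first, and a good choice leaves room for only one rising chain. In higher rank, we remove the descents of a chain one at a time. Two removals can interfere only within an interval of rank three, so each Hurwitz orbit contains exactly one rising chain. By \cite{BGRW}, there is only one orbit.

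The second step is the diamond lemma of Newman \cite{Newman}, used as in the theory of quadratic Gr\"obner bases \cite{Bergman}. Gonz\'alez D'Le\'on and Hallam used confluence of rank-two exchanges on labeled chains in \cite{GH}, and Quinn related such bases to lexicographic shellability in \cite{Quinn}.

To deduce EL-shellability, one needs a compatible order. For the proper quasi-Coxeter elements of exceptional type, that is, those which are not Coxeter elements, existence is decided by computer in \cite[Theorem~5.1]{CPZ}. We prove the next two statements by explicit constructions and obstructions.

\begin{theorem}\label{thm:existence}
Let $w$ be a quasi-Coxeter element of a finite irreducible Coxeter group $W$. Suppose that $W$ is not of type $H_4$, $E_7$, $E_8$, or that $w$ has an eigenvalue whose order is the Coxeter number. Then a $w$-compatible order exists, and hence $[1,w]$ is EL-shellable.
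\end{theorem}

\begin{theorem}\label{thm:obstruction}
In each of the types $H_4$ and $E_8$, some quasi-Coxeter element $w$ has no $w$-compatible order.
\end{theorem}

These results fall short of \cite[Theorems~1.1 and~1.3]{CPZ} in exactly two places. We do not reprove EL-shellability for the nine classes $H_4(a_2),\dots,H_4(a_{10})$, which requires labelings other than the natural one. Nor do we prove the analogue of Theorem~\ref{thm:obstruction} in type $E_7$. These two finite assertions still rest on the computer searches of \cite[Theorems~5.3 and~5.1]{CPZ}. No result of \cite{CPZ} is used below.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Sections~\ref{sec:families} and~\ref{sec:exceptional} concern the existence of compatible orders.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups and intervals}
Let $W$ act on its reflection representation, and write $s_\alpha$ for the reflection with root $\alpha$. Let $\ell(x)$, the \emph{rank} of $x$, be the least number of reflections with product $x$. By a \emph{factorization} of $x$ we always mean a sequence of $\ell(x)$ reflections with product $x$. The absolute order is defined by $x\le y$ if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. We set $\refl_x=\{r\in\refl\mid r\le x\}$.

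A \emph{Hurwitz move} replaces two adjacent factors $(a,b)$ by $(aba,a)$ or $(b,bab)$. These moves show that the product of any subsequence of a factorization of $x$ lies below $x$. We use the following known results.

\begin{lemma}[{\cite{Carter,BW}}]\label{lem:carter}
We have $\ell(x)=\dim\operatorname{im}(1-x)$, and $s_\alpha\le x$ if and only if $\alpha\in\operatorname{im}(1-x)$. Thus $\refl_x$ is the set of reflections of the smallest parabolic subgroup $W_x$ containing $x$, which has rank $\ell(x)$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~1.1 and Corollary~6.11]{BGRW}}]\label{thm:hurwitz}
If $x$ lies below a quasi-Coxeter element, then the factorizations of $x$ are connected by Hurwitz moves, and each of them generates $W_x$.
\end{theorem}

The original proof of transitivity uses a computer in the exceptional types. There are uniform proofs for Coxeter elements \cite{BDSW} and for all Weyl groups \cite{WY}.

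From now on, $w$ is a quasi-Coxeter element. Permutations are composed from right to left.

\subsection{Shellability}
Fix a total order $\prec$ of $\refl$. A sequence of labels is \emph{rising} if it is strictly increasing. An edge labeling is an \emph{EL-labeling} if every interval has exactly one rising maximal chain, and this chain is lexicographically first.

The natural labels identify the maximal chains of an interval $[y,z]\subseteq[1,w]$ with the factorizations of $y^{-1}z\le w$, so we work with factorizations throughout. The next observation goes back to \cite[Theorem~3.5]{ABW}.

\begin{lemma}\label{lem:first}
Let $x\neq1$. If $s=\min\refl_x$, then the rising factorizations of $x$ that contain $s$ are exactly the rising factorizations of $sx$ with $s$ prepended. If $s=\max\refl_x$, they are exactly those of $xs$ with $s$ appended. The lexicographically first factorization of $x$ is rising.
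\end{lemma}

\begin{proof}
The first two claims hold because $\refl_{sx}$ and $\refl_{xs}$ are contained in $\refl_x\setminus\{s\}$. The lexicographically first factorization starts with $\min\refl_x$, so the last claim follows by induction.
\end{proof}

\subsection{Lines}
A \emph{line} is a set $\refl_u$, where $u\le w$ has rank two. By Theorem~\ref{thm:hurwitz}, $u$ generates the rotation subgroup of the dihedral group $W_u$. Hence $r\mapsto ur$ arranges $\refl_u$ in a single cycle, and we always list a line in this cyclic order. The factorizations of $u$ are the pairs $(ur,r)$, so the rising ones correspond to the descents along the cycle. This proves the following reformulation; compare \cite{MR} and \cite[Remark~3.2]{CPZ}.

\begin{lemma}\label{lem:lines}
The order $\prec$ is $w$-compatible if and only if every line is \emph{cyclically increasing}, that is, increasing when read from its least element. In this case, the rising factorization of an element $u\le w$ of rank two is $(\min\refl_u,\max\refl_u)$.
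\end{lemma}

To \emph{rotate} an order is to move its least element to the top. By Lemma~\ref{lem:lines}, rotation preserves compatibility.

\section{From compatible orders to EL-labelings}\label{sec:main}

\subsection{Rank three}
Fix $x\le w$ of rank three. Call two reflections \emph{collinear} if they lie on a line $\refl_u$ with $u\le x$. The lines of this kind through a reflection $s$ are given by $u=sr$ with $r\in\refl_{sx}$, or equivalently by $u=rs$ with $r\in\refl_{xs}$.

\begin{lemma}\label{lem:center}
Some $s\in\refl_x$ is collinear with all but at most one of the other reflections in $\refl_x$.
\end{lemma}

\begin{proof}
Take a factorization $(t_1,t_2,t_3)$ of $x$; it generates $W_x$. If $W_x$ is reducible, then $W_x=\langle s\rangle\times W_{sx}$ for one of the factors $s$, and this $s$ is collinear with every other reflection.

Otherwise $W_x$ has type $A_3$, $B_3$, or $H_3$, and some product $u=t_it_j$ with $i<j$ has order $3$, $4$, or $5$, respectively. Indeed, the $t_i$ do not all commute. Moreover, if all three products have order at most $3$, then their roots of squared length $2$ have integer inner products, so $W_x$ is simply laced.

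Set $s=xu^{-1}$, so that $sx=u$. Then $s$ is collinear with all of $\refl_u$. Rescale the roots of the remaining reflections, including $s$, so that they lie in an affine plane parallel to $\operatorname{im}(1-u)$. Such a reflection is collinear with $s$ whenever the segment joining the two points is parallel to a root of $W_u$.
\begin{itemize}
\item In type $A_3$, the points are the vertices of a triangle, and the roots of $W_u$ are parallel to its sides.
\item In type $B_3$, they are the vertices and the center of a square, and the roots are parallel to its sides and diagonals.
\item In type $H_3$, they are the five tips and five crossings of a regular pentagram, and the roots are parallel to its sides. (The sides come from the other five subgroups of type $I_2(5)$.)
\end{itemize}
In the first two cases, any two points are joined in a root direction. In the last case, each point is so joined to all the others except the one on its own axis of symmetry.
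\end{proof}

\begin{proposition}\label{prop:three}
If $\prec$ is $w$-compatible, then $x$ has exactly one rising factorization.
\end{proposition}

\begin{proof}
Restrict $\prec$ to $\refl_x$ and rotate it, moving the least reflection $t$ to the top. The rising factorizations that avoid $t$ do not change. By Lemma~\ref{lem:first} and compatibility, exactly one rising factorization contains $t$, both before and after the rotation. So rotation preserves the number of rising factorizations, and we may assume that the least reflection is the reflection $s$ of Lemma~\ref{lem:center}.

It remains to exclude a rising factorization $(a,b,c)$ with $s\prec a$. We apply Lemma~\ref{lem:lines}. A line through $a$ is $\refl_{ar}$ with $r\in\refl_{bc}$. Here $a\prec b\preceq r$, so the least element of this line is $a$. A line through $c$ is $\refl_{rc}$ with $r\in\refl_{ab}$. Here $a\preceq r\preceq b\prec c$, so the least element of this line is $r\succeq a$. Thus neither $a$ nor $c$ is collinear with $s$, which contradicts the choice of $s$.
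\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:first}, it is enough to show that each $x\le w$ has at most one rising factorization.

Suppose that a factorization of $x$ has adjacent factors $a\succ b$. We \emph{straighten} this descent by replacing $(a,b)$ with the rising factorization of $ab$. The result is lexicographically smaller. Hence, starting from any factorization $f$, repeated straightening ends at a rising factorization.

We claim that the outcome $N(f)$ depends only on $f$, and we argue by induction in the lexicographic order. Let $f'$ and $f''$ be obtained by straightening two different descents of $f$. It suffices to show that they can be straightened to a common factorization, for then $N(f')=N(f'')$. If the two descents occupy disjoint positions, the two steps commute. Otherwise, both steps take place within three consecutive factors, whose product is an element $y\le w$ of rank three. Continue to straighten $f'$ and $f''$ within these three positions for as long as possible. By Proposition~\ref{prop:three}, both processes end with the same factorization of $y$. This proves the claim.

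If $f$ and $g$ differ by a Hurwitz move, then they agree once the two affected factors are replaced by the rising factorization of their product. So $N(f)=N(g)$, and $N$ is constant by Theorem~\ref{thm:hurwitz}. Since $N(f)=f$ for every rising $f$, there is only one such $f$.
\end{proof}

\section{Compatible orders in the infinite families}\label{sec:families}

A Coxeter element has a compatible order by \cite[Theorem~4.2]{ABW}. In an irreducible group, an element with an eigenvalue whose order is the Coxeter number is the image of a Coxeter element under an automorphism preserving $\refl$ \cite{RRS}, so it has a compatible order too. By the classification of quasi-Coxeter elements \cite{Carter,BGRW}, this covers types $A_n$, $B_n$, and $I_2(m)$. For Theorem~\ref{thm:existence}, it leaves type $D_n$ and the four classes $H_3(a_2)$, $F_4(a_1)$, $E_6(a_1)$, $E_6(a_2)$.

A line with two elements is always cyclically increasing, so we ignore such lines. We find the others by the familiar Euler form criterion (see \cite{BW,IT}). Since $w$ fixes no nonzero vector, we can define the skew-symmetric operator $\Omega=(1+w)(1-w)^{-1}$ and the alternating form $\omega(\alpha,\beta)=\ip{\Omega\alpha}{\beta}$.

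\begin{lemma}\label{lem:form}
For non-proportional roots $\alpha$ and $\beta$,
\[
s_\beta s_\alpha\le w
\iff \ip{(1-w)^{-1}\beta}{\alpha}=0
\iff \omega(\alpha,\beta)=\ip{\alpha}{\beta}.
\]
\end{lemma}

\begin{proof}
Let $v=(1-w)^{-1}\beta$. The vector $wv=v-\beta$ has the same length as $v$, so $wv=s_\beta v$. Thus $v$ spans the fixed space of $s_\beta w$. By Lemma~\ref{lem:carter}, $s_\alpha\le s_\beta w$ if and only if $\ip{v}{\alpha}=0$. Finally, $2v=\beta+\Omega\beta$.
\end{proof}

From here on, a root also stands for its reflection. In the simply laced types, roots have squared length $2$, and the lines with three elements are
\begin{equation}\label{eq:line}
(\alpha,\ \beta,\ \beta-\alpha),\qquad\text{where }\ip{\alpha}{\beta}=\omega(\alpha,\beta)=1.
\end{equation}

Every quasi-Coxeter element of type $D_n$ is conjugate to a product of two negative cycles $w=[1,\dots,p][p+1,\dots,n]$. The order below is a variant of the one in \cite[Proposition~3.5]{CPZ}, arranged so that the two cycles play the same role.

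\begin{proposition}\label{prop:D}
This element $w$ has a compatible order.
\end{proposition}

\begin{proof}
Call $\{1,\dots,p\}$ and $\{p+1,\dots,n\}$ the blocks. On a block of size $m$ we have $w^m=-1$ and $\Omega=w+\dots+w^{m-1}$. Hence, for $i<j$, the value $\omega(e_i,e_j)$ is $1$ if $i$ and $j$ are in the same block, and $0$ otherwise.

Concatenate the rows $R_1,\dots,R_n$, where $R_i$ consists of the following three lists in turn, each with its running index increasing:
\begin{enumerate}
\item the roots $e_i-e_j$, with $j>i$ in the block of $i$;
\item the roots $e_i-e_h$ (if $i\le p$) or $e_i+e_h$ (if $i>p$), with $h$ in the other block;
\item the roots $e_i+e_j$, with $j>i$ in the block of $i$.
\end{enumerate}
By \eqref{eq:line}, three indices $i<j<k$ in one block support the lines
\[
(e_i-e_j,\ e_i\pm e_k,\ e_j\pm e_k),\qquad (e_i+e_j,\ e_i+e_k,\ e_j-e_k),
\]
which are increasing. Now let $i<j$ be in one block and $h$ in the other, and choose $f=\pm e_h$ so that $e_i-f$ belongs to $R_i$. These indices support the lines
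\[
(e_i-e_j,\ e_i\pm f,\ e_j\pm f),\qquad (e_i+e_j,\ e_j\pm f,\ e_i\mp f).
\]
All four are cyclic subsequences of the cyclically increasing sequence
\[
e_i-e_j,\quad e_i-f,\quad e_i+e_j,\quad e_j-f,\quad e_i+f,\quad e_j+f. \qedhere
\]
\end{proof}

\section{Exceptional types}\label{sec:exceptional}

\subsection{Explicit orders}
We finish the proof of Theorem~\ref{thm:existence} by treating the four remaining classes. Those of types $F_4$ and $E_6$ are determined by their characteristic polynomials \cite{Carter}.

\medskip
\textbf{Case $H_3(a_2)$.}
Write $W=\{\pm1\}\times\mathfrak A_5$, and identify the reflection $-t$ with the involution $t\in\mathfrak A_5$. The class consists of elements of order $6$, and we take $w=-c$ with $c=(123)$. Define $t_0\prec\dots\prec t_{14}$ by $t_{k+5}=ct_kc^{-1}$ and
\[
t_0,\dots,t_4=(12)(34),\ (25)(34),\ (12)(45),\ (15)(34),\ (13)(25).
\]
The elements of rank two below $w$ are the fifteen products $t_kc$. Up to conjugation by $c$, they are $(12)(45)$, $(152)$, $(134)$, $(12435)$, and $(12534)$. The first has a line with two elements. The lines of the others have indices
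\[
(0,1,3),\qquad (1,4,8),\qquad (1,2,6,10,14),\qquad (2,3,4,5,13).
\]
Conjugation by $c$ shifts the indices cyclically, so every line is cyclically increasing.

\medskip
\textbf{Case $F_4(a_1)$.}
The roots, scaled to unit length, form the binary octahedral group of quaternions. Let $w$ be left multiplication by $c=(1+i+j+k)/2$. Its characteristic polynomial is $(X^2-X+1)^2$, and $\Omega$ is left multiplication by $i+j+k$.

Orient each plane of type $A_2$ or $B_2$ by $\omega$. We construct an order with the following property:
\begin{itemize}
\item[$(*)$] in each such plane, the reflections listed counterclockwise are cyclically increasing.
\end{itemize}
This implies compatibility. Indeed, consecutive reflections of a line with $m\in\{3,4\}$ elements have roots $\alpha,\beta$ at angle $\pi/m$, and then $\omega(\alpha,\beta)>0$ by Lemma~\ref{lem:form}.

Since $\omega(x,gx)=\ip{i+j+k}{g}$, the counterclockwise lists are $x,gx,g^2x,\dots$, where $g$ is one of
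\[
c,\qquad g_1=(1+i)/\sqrt2,\qquad g_2=(1+i+j-k)/2,
\]
up to conjugation by powers of $c$. Modulo sign, the roots form the rotation group $\mathfrak S_4$ of the cube. Number the diagonals $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$, $(1,1,1)$ from $1$ to $4$. Then $c=(123)$, $g_1=(1342)$, and $g_2=(124)$. Define $t_0\prec\dots\prec t_{23}$ by $t_{m+8}=ct_m$ and, in one-line notation,
\[
t_0,\dots,t_7=4123,\ 1342,\ 3214,\ 2431,\ 3421,\ 2314,\ 1243,\ 4132.
\]
Left multiplication by $c$ shifts the indices by $8$. This proves $(*)$ for $g=c$ and leaves only $g_1$ and $g_2$. Their cycles on the indices are increasing:
\begin{align*}
g_1:\quad &(0,5,12,17)\,(1,4,15,18)\,(2,7,14,19)\\
&(3,6,13,16)\,(8,9,10,11)\,(20,21,22,23),\\
g_2:\quad &(0,6,20)\,(1,5,23)\,(2,4,22)\,(3,7,21)\\
&(8,12,18)\,(9,15,19)\,(10,14,16)\,(11,13,17).
\end{align*}

\medskip
\textbf{Case $E_6(a_2)$.}
We unfold the preceding order. Let $T$ be the group of the $24$ Hurwitz units, which are the short roots of $F_4$. Let $\chi\colon T\to\mathbb C^\times$ be the character with $\chi(c)=e^{2\pi i/3}$. The roots of $E_6$ in $\mathbb H\oplus\mathbb C$ are the vectors $\pm(v,\chi(v))$ with $v\in T$, and $(\lambda,0)$ with $\lambda$ a long root of $F_4$.

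Left multiplication by $(c,\chi(c))$ is an automorphism $w$ of this root system. It lies in $W$, because $W$ has index two in the automorphism group and $w^3=(-1,1)\in W(D_4)$. Its characteristic polynomial is $(X^2-X+1)^2(X^2+X+1)$, as required.

Order the reflections by their projections $\alpha\mapsto\bar\alpha\in\mathbb H$, breaking ties arbitrarily, and consider a line \eqref{eq:line}. The summand $\mathbb C$ contributes $\operatorname{Im}(\bar zz')/\sqrt3$ to $\omega(\alpha,\beta)=1$, where $z$ and $z'$ are zero or sixth roots of unity. This contribution is at most $1/2$, so $\omega(\bar\alpha,\bar\beta)>0$. Hence $\bar\alpha,\bar\beta,\bar\beta-\bar\alpha$ give three distinct reflections of $F_4$ in counterclockwise order. By $(*)$, the line is cyclically increasing.

\medskip
\textbf{Case $E_6(a_1)$.}
Take indices modulo $9$. Up to sign, the roots of $E_6$ in $\mathbb R^9$ are $D_m=e_{m+3}-e_{m-3}$ and the vectors
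\[
e_{m-d}+e_m+e_{m+d}-\tfrac13(e_0+\dots+e_8),
\]
which we call $A_m$, $B_m$, $C_m$ for $d=1,2,4$. The shift $w\colon e_m\mapsto e_{m+1}$ has odd order, so it lies in $W$. On the span of the roots, its characteristic polynomial is $X^6+X^3+1$, and $\omega$ is the restriction of the alternating form with $\omega(e_m,e_{m+k})=1-2k/9$ for $0<k<9$.

The $120$ subsystems of type $A_2$ form sixteen orbits under $w$. On $\{A_4,A_5,D_0\}$ and $\{A_0,A_3,A_6\}$ the form $\omega$ takes the values $\pm3$, so these are not lines. By \eqref{eq:line}, the other fourteen orbits consist of the following lines and their shifts:
\[
\begin{array}{llll}
(A_0,B_1,D_6),&(B_8,A_0,D_3),&(B_8,B_1,D_0),&(B_5,B_4,A_0),\\
(B_0,C_7,D_6),&(C_2,B_0,D_3),&(C_2,C_7,D_0),&(C_1,C_8,B_0),\\
(A_4,C_0,D_6),&(C_0,A_5,D_3),&(A_2,A_7,C_0),&\\
(B_0,B_6,B_3),&(C_0,C_3,C_6),&(D_0,D_6,D_3).&
\end{array}
\]
Place the reflections in the following positions.
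\[
\begin{array}{c|rrrrrrrrr}
m&0&1&2&3&4&5&6&7&8\\\hline
A_m&36&20&25&9&16&2&6&13&28\\
B_m&19&3&8&31&29&1&30&26&14\\
C_m&18&4&12&22&33&10&23&34&11\\
D_m&7&15&32&5&21&27&35&17&24
\end{array}
\]
Sliding each of the fourteen triples along the table shows that every line is cyclically increasing. For example, the first triple gives $(36,3,35)$, $(20,8,17)$, $(25,31,24)$, and so on. This completes the proof of Theorem~\ref{thm:existence}.

\subsection{Obstructions}
Theorem~\ref{thm:obstruction} follows from the next two propositions. Both concern elements with $w^2-w+1=0$. For these, $(1-w)^{-1}=w$, $\Omega=2w-1$, and $\Omega^2=-3$.

\begin{proposition}
Realize the roots of $H_4$ as the binary icosahedral group, and let $w\in W$ be left multiplication by a root $c$ with real part $1/2$. Then $w$ is a quasi-Coxeter element with no compatible order.
\end{proposition}

\begin{proof}
A factorization of $w$ generates a reflection group of rank four whose Coxeter labels lie in $\{2,3,5\}$. This group is irreducible, because all eigenvalues of $w$ have order $6$. It is not of type $A_4$ or $D_4$, because $w^2$ has order $3$ and fixes no nonzero vector. So it is $W$.

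Identify the reflections with the roots modulo sign, and these with $\mathfrak A_5$, so that $c=(123)$. Let $t\in\mathfrak A_5$ be an involution, let $g=tc$, and let $m$ be the order of $g$. Since $t$ is an imaginary quaternion, $\ip{cx}{gx}=0$ for every root $x$. Thus $s_xs_{gx}\le w$ by Lemma~\ref{lem:form}. This product is constant as $x$ runs through a right coset of $\langle g\rangle$. So, in a compatible order, $x\prec gx$ holds for at most $60/m$ reflections $x$.

The choices $t=(14)(25)$, $(25)(34)$, $(13)(45)$ give
\[
g_1=(15234),\qquad g_2=(15243),\qquad g_3=(12)(45),
\]
and $g_3g_2g_1=1$. Each of the $60$ closed sequences $x,\ g_1x,\ g_2g_1x,\ x$ has an ascent. Hence $60\le12+12+30$, which is false.
\end{proof}

\begin{proposition}
An element $w$ of the quasi-Coxeter class $E_8(a_8)$, which has characteristic polynomial $(X^2-X+1)^4$, has no compatible order.
\end{proposition}

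\begin{proof}
Say that two roots \emph{cross} if $\ip{\alpha}{\beta}=0$ and $\omega(\alpha,\beta)\ne0$. In this case $w\alpha\neq\pm\beta$, because $\ip{w\alpha}{\alpha}=1$, and so $\omega(\alpha,\beta)=2\ip{w\alpha}{\beta}=\pm2$. Crossing pairs exist, since the roots orthogonal to $\alpha$ span $\alpha^\perp$, which contains $\Omega\alpha\neq0$.

Suppose that $\prec$ is compatible. Choose a crossing pair $\alpha\prec\beta$ with as few reflections between them as possible, and choose signs so that $\omega(\alpha,\beta)=2$. We will find another crossing pair between $\alpha$ and $\beta$. For this purpose we may rotate the order until $\alpha$ is least.

The vectors $\alpha,w\alpha,\beta,w\beta$ span a $w$-invariant space $U$ of dimension four. The roots in $U$ form an irreducible system with a fixed-point-free automorphism $-w$ of order $3$, so this system has type $D_4$ rather than $A_4$. The roots of $E_8$ that have inner product $1$ with both $\alpha$ and $\beta$ are
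\[
x_v=v+(\alpha+\beta)/2,
\]
where $v$ runs through an orthonormal basis of $\{\alpha,\beta\}^\perp$ and its negatives. (To see this, use standard coordinates with $\alpha,\beta=e_7\mp e_8$.) Exactly four of these twelve roots lie in $U$. Thus two of the basis vectors lie in $U$, and the other four span $U^\perp$.

For $v\in U^\perp$, formula \eqref{eq:line} gives the lines
\[
(\alpha,\ x_{-v},\ x_{-v}-\alpha)\qquad\text{and}\qquad(x_v,\ \beta,\ x_{-v}-\alpha).
\]
If $\beta\prec x_v$, they force $x_{-v}\prec x_{-v}-\alpha\prec x_v$. So the earlier of $x_v$ and $x_{-v}$ precedes $\beta$. We obtain an orthonormal basis $v_1,\dots,v_4$ of $U^\perp$ such that the roots $x_i=x_{v_i}$ satisfy
\[
\alpha\prec x_1\prec x_2\prec x_3\prec x_4\prec\beta.
\]

Let $\omega_{ij}=\omega(v_i,v_j)=\omega(x_i,x_j)$. For $i\neq j$ this is the odd integer $2\ip{wx_i}{x_j}-1$. Since $\Omega^2=-3$, the rows of the matrix $(\omega_{ij})$ are orthogonal and have squared length $3$. So its off-diagonal entries are $\pm1$. Those above the diagonal are not all $1$, as the first two rows are orthogonal.

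Choose $i<j$ with $\omega_{ji}=1$, and let $\rho=x_i-x_j$. The line $(x_j,x_i,\rho)$ forces $x_i\prec\rho\prec x_j$. Rows $i$ and $j$ are orthogonal, so $\omega_{ik}\neq\omega_{jk}$ for some $k\notin\{i,j\}$. Then $\rho$ and $x_k$ cross, and both lie strictly between $\alpha$ and $\beta$. This is a contradiction.
\end{proof}

\section*{AI statement}
This paper was written by an AI system. No software was run: the orders in Section~\ref{sec:exceptional} were found and checked by direct calculation.

\begin{thebibliography}{BGRW17}

\bibitem[ABW07]{ABW}
C.~A. Athanasiadis, T.~Brady, and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

\bibitem[BDSW14]{BDSW}
B.~Baumeister, M.~Dyer, C.~Stump, and P.~Wegener, \emph{A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements}, Proc. Amer. Math. Soc. Ser. B \textbf{1} (2014), 149--154.

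\bibitem[BGRW17]{BGRW}
B.~Baumeister, T.~Gobet, K.~Roberts, and P.~Wegener, \emph{On the Hurwitz action in finite Coxeter groups}, J. Group Theory \textbf{20} (2017), 103--131.

\bibitem[Ber78]{Bergman}
G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[BW02]{BW}
T.~Brady and C.~Watt, \emph{A partial order on the orthogonal group}, Comm. Algebra \textbf{30} (2002), 3749--3754.

\bibitem[CPZ26]{CPZ}
E.~Cainelli, G.~Paolini, and R.~Zaccaria, \emph{Noncrossing combinatorics of quasi-Coxeter elements}, arXiv:2610.11728.

\bibitem[Car72]{Carter}
R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[DW26]{DW}
C.~Defant and N.~Williams, \emph{Noncrossing combinatorics, the full twist, and decategorification of knot invariants}, arXiv:2608.06225.

\bibitem[GH18]{GH}
R.~S. Gonz\'alez D'Le\'on and J.~Hallam, \emph{The Whitney duals of a graded poset}, arXiv:1803.03151.

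\bibitem[IT09]{IT}
C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

\bibitem[MR20]{MR}
H.~M\"uhle and V.~Ripoll, \emph{Connectivity properties of factorization posets in generated groups}, Order \textbf{37} (2020), 115--149.

\bibitem[New42]{Newman}
M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

\bibitem[Qui15]{Quinn}
D.~Quinn, \emph{The incidence algebras of posets and acyclic categories}, arXiv:1501.02481.

\bibitem[RRS17]{RRS}
V.~Reiner, V.~Ripoll, and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, Math. Z. \textbf{285} (2017), 1041--1062.

\bibitem[WY21]{WY}
P.~Wegener and S.~Yahiatene, \emph{Reflection factorizations and quasi-Coxeter elements}, arXiv:2110.14581.

\end{thebibliography}

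\end{document}
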